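\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mt}{mt}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\mm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}

\begin{document}
\title[A short proof of the Greuel--Nguyen criteria]{A short proof of the Greuel--Nguyen criteria for plane curve singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Greuel and Nguyen proved, in any characteristic, that the Milnor number of a plane curve singularity is finite and equal to its Newton number exactly when the singularity is inner Newton non-degenerate (INND). They also proved that $\delta=\delta_N$ holds exactly when it is weighted homogeneous Newton non-degenerate (WHNND). We give short proofs of both theorems. The first is reduced, by Pick's formula and Nakayama's lemma, to the injectivity of one linear map, which is decided by a convexity argument. No branches, parametrizations or finite determinacy are needed, and the theorems of Kouchnirenko and Wall are not used. The second follows by induction from the effect of a single blowing up.
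\end{abstract}
\maketitle

\section{Introduction}

Throughout, $K$ is an algebraically closed field of any characteristic, $R=K[[x,y]]$ and $\mm=\langle x,y\rangle$. We put $i(g,h)=\dim_K R/\langle g,h\rangle$, so that the {\em Milnor number} of $f=\sum\lambda_{ij}x^iy^j\in\mm$ is $\mu(f)=i(f_x,f_y)$. The {\em Newton diagram} $\Gamma(f)$ consists of the compact faces of the convex hull of $\supp(f)+\RR^2_{\ge0}$.

In the plane, a {\em $C$-polytope} is a convex polygonal line $P$, with rational vertices and edges of negative slope, which runs from a point $(0,e)$ to a point $(c,0)$ with $c,e>0$. Its {\em first} edge contains $(0,e)$ and its {\em last} edge contains $(c,0)$. All faces other than these two points are called {\em inner}. We put $P_+=P+\RR^2_{\ge0}$ and
$$I_P=\{u\in R\mid \supp(u)\subset P_+\}.$$
For a face $\Delta$ of $P$, the {\em principal part} $f_\Delta$ is the sum of the terms of $f$ with exponent in $\Delta$. It may be zero.

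The series $f$ is {\em inner Newton non-degenerate} (INND) {\em with respect to $P$} if $f\in I_P$ and, for every inner face $\Delta$, the two partial derivatives of $f_\Delta$ have
\begin{itemize}
\item[(N1)] no common zero in the torus $(K^*)^2$;
\item[(N2)] no common zero in $\{0\}\times K^*$ if $\Delta$ is the first edge, and none in $K^*\times\{0\}$ if $\Delta$ is the last edge.
\end{itemize}
It is INND if this holds for some $P$. If the first edge $E$ contains the point $(1,j)$, then
\begin{equation}\label{eq:axis}
\frac{\partial f_E}{\partial x}(0,y)=\lambda_{1j}\,y^j,\qquad
\frac{\partial f_E}{\partial y}(0,y)=e\lambda_{0e}\,y^{e-1},
\end{equation}
where a term with a non-integral exponent is read as zero.

We call $f$ {\em convenient} if $\Gamma(f)$ is a $C$-polytope. Following \cite{GN12}, a convenient $f$ is NND1 if (N1) holds for the inner faces of $\Gamma(f)$, if $e\ne0$ in $K$ or $\lambda_{1j}\neq0$, and if the symmetric condition holds at $(c,0)$. By \eqref{eq:axis}, this just says that $f$ is INND with respect to $\Gamma(f)$.

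Let $V(P)$ be the area enclosed by $P$ and the axes. If $P$ is {\em integral}, that is, has its vertices in $\ZZ^2$, let $l=\#(P\cap\ZZ^2)-1$ be its lattice length. We set
$$\mu_N(P)=2V(P)-c-e+1,\qquad \delta_N(P)=V(P)-\frac{c+e-l}{2},$$
the latter for integral $P$ only.

For $0\neq f\in\mm$ put $f_m=f+x^m+y^m$ and $P_m=\Gamma(f_m)$. We call $m$ {\em large} if $P_m$ consists of the faces of $\Gamma(f)$, with unchanged principal parts, and of one additional edge, ending at $(0,m)$ resp.\ $(m,0)$, for each axis that $\Gamma(f)$ does not meet. All but finitely many $m$ are large. The {\em Newton number} and the {\em Newton $\delta$-invariant} of $f$ are (see also Remark \ref{rem:sup})
$$\mu_N(f)=\lim_{m\to\infty}\mu_N(P_m),\qquad \delta_N(f)=\lim_{m\to\infty}\delta_N(P_m).$$

The subject starts from two results which hold in any number of variables.

\begin{theorem}[\cite{Kou76}]\label{thm:K}
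One always has $\mu(f)\ge\mu_N(f)$. Equality holds if $f$ is convenient and satisfies {\rm (N1)} for every face of $\Gamma(f)$.
\end{theorem}

\begin{theorem}[\cite{Wal99}, \cite{BGM12}]\label{thm:W}
Every INND series satisfies $\mu(f)=\mu_N(f)<\infty$.
\end{theorem}

For convenient series in two complex variables, the converse of the equality statement in Theorem \ref{thm:K} is in \cite{Plo99}. Greuel and Nguyen proved the converse of Theorem \ref{thm:W} for plane curves in all characteristics, and they characterized the equality $\delta=\delta_N$ as well \cite[Theorems 2.13 and 3.12]{GN12}. These two results are Theorems \ref{thm:mu} and \ref{thm:delta} below.

Their proof for $\mu$ relies on Theorems \ref{thm:K} and \ref{thm:W} and on finite determinacy. It factors a polar curve along its Newton diagram, parametrizes the branches, and treats inner vertices, edges and vertices on the axes by separate arguments. The proof in Section 2 needs none of this, and it makes no case distinction on the characteristic. We observe that (N1) and (N2) together are a single condition on the pair $(f_x,f_y)$, taken relative to two truncations of $P$ which need not be the Newton diagrams of $f_x$ and $f_y$. Both directions of the theorem then follow from one statement on intersection numbers, Proposition \ref{pro:pair}. We prove it by a dimension count, using only Pick's formula, Nakayama's lemma and the Nullstellensatz.

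The statement of Proposition \ref{pro:pair} is a local form of Bernstein's theorem and is not new. For the Newton diagrams of two convenient complex series it is in \cite{Plo90}, and this version is applied to Milnor numbers of complex $1$-forms in \cite{FGM26}. Mondal \cite{Mon16} obtains such a criterion in every dimension and characteristic by a deformation argument, and applies it to partial derivatives. The linear map in our proof is the one that Fulton uses, with powers of $\mm$, to compare $i(g,h)$ with the product of the multiplicities \cite[\S3.3]{Ful69}. It also occurs in the theory of joint reductions \cite{Ree81}, \cite{Ver90}, and it is a truncation of a Koszul complex with Newton filtration, as in \cite{Kou76}. What makes the present proof short is the comparison of two such maps, together with a minimum principle for injectivity.

For $\delta$ we use point blowing ups, as \cite{GN12} does. The saving is that we examine only one of them, so that neither edges nor infinitely near points have to be followed through a resolution. The lattice point count in Lemma \ref{lem:blow}(a) is a one-step form of the description of $\delta_N$ by special infinitely near points (\cite{BeP00}, \cite{BGM12}), which is quoted in \cite{GN12}; we prove it directly. Another proof of $\delta\ge\delta_N$, through the semigroups of the branches, is given in \cite{GBP22}. An analogous question for number fields is studied in \cite{MoN92}.

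\section{Milnor number}

We first treat an arbitrary pair of series and then specialize to $(f_x,f_y)$.

The {\em sum} of two $C$-polytopes is defined by $(P+Q)_+=P_++Q_+$. It is obtained by joining the edges of $P$ and $Q$ in the order of their slopes. Hence $c$, $e$ and $l$ are additive. The {\em mixed area} of $P$ and $Q$ is
$$[P,Q]=V(P+Q)-V(P)-V(Q).$$
For a weight $w\in\RR^2_{\ge0}$ and a series or Laurent polynomial $u$ we put
$$d_P(w)=\min_{\alpha\in P}w\cdot\alpha,\qquad \ord_wu=\min_{\alpha\in\supp(u)}w\cdot\alpha\qquad(\ord_w0=\infty).$$
Then $d_{P+Q}=d_P+d_Q$, and a series $u$ lies in $I_P$ if and only if $\ord_wu\ge d_P(w)$ for all $w$. For $w\in\RR^2_{>0}$ let $P^w$ be the face of $P$ on which $w\cdot\alpha=d_P(w)$. Every face is of this form. Besides $I_P$ we use the monomial ideal
$$J_P=\{u\in R\mid \supp(xyu)\text{ lies in the interior of }P_+\},$$
known as the adjoint ideal of $I_P$.

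\begin{lemma}\label{lem:pick}
Let $P$ and $Q$ be integral $C$-polytopes. Then
\begin{itemize}
\item[(a)] $I_PI_Q\subset I_{P+Q}$, \ $I_PJ_Q\subset J_{P+Q}$ \ and \ $I_P\subset\mm J_P$;
\item[(b)] $\dim R/I_P=V(P)+\frac12(c+e-l)$ \ and \ $\dim R/J_P=V(P)-\frac12(c+e-l)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The first two inclusions follow from $(P+Q)_+=P_++Q_+$. A monomial in $I_P$ is not constant, so by symmetry we may write it as $xu$. Its exponent lies in $P_+$ and off the $y$-axis. Hence the exponent of $xyu$ is interior to $P_+$, and $u\in J_P$.

(b) Let $n$ be the number of points of $\ZZ^2_{>0}$ strictly below $P$. Counting monomials gives $\dim R/I_P=n+c+e-1$ and $\dim R/J_P=n+l-1$. Pick's formula gives $V(P)=n+\frac12(c+e+l)-1$.
\end{proof}

\begin{remark}\label{rem:sup}
Thus $\delta_N(P)=n+l-1$ is the number of points of $\ZZ^2_{>0}$ on or below $P$, and $\mu_N(P)=n+\delta_N(P)$. Neither number can decrease when the integral $C$-polytope $P$ moves away from the origin. So the limits defining $\mu_N(f)$ and $\delta_N(f)$ exist in $\ZZ\cup\{\infty\}$. They agree with the suprema over $m$ used in \cite{GN12}, it being understood that $x^m$ and $y^m$ do not cancel a vertex of $\Gamma(f)$.
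\end{remark}

\begin{proposition}\label{pro:pair}
Let $P,Q$ be $C$-polytopes, $g\in I_P$ and $h\in I_Q$. Then $i(g,h)\ge[P,Q]$, with equality if and only if the following condition holds.
\begin{itemize}
\item[$(*)$] For every $w\in\RR^2_{>0}$, the polynomials $g_w:=g_{P^w}$ and $h_w:=h_{Q^w}$ have no common zero in $(K^*)^2$.
\end{itemize}
\end{proposition}

\begin{proof}
Replace $g,h,P,Q$ by $g(x^k,y^k)$, $h(x^k,y^k)$, $kP$, $kQ$, where $k\ge1$ is an integer. This does not affect $(*)$. It multiplies both sides of the inequality by $k^2$, because $R$ is free of rank $k^2$ over $K[[x^k,y^k]]$. So we may assume that $P$ and $Q$ are integral.

Put $\fa=\langle g,h\rangle$, $I=I_{P+Q}$ and $J=J_{P+Q}$. By Lemma \ref{lem:pick}(a), the rule $(a,b)\mapsto ag+bh$ defines two linear maps
$$\varphi\colon R/I_Q\oplus R/I_P\to R/I\qquad\text{and}\qquad R/J_Q\oplus R/J_P\to R/J.$$
Since $c+e-l$ is additive, Lemma \ref{lem:pick}(b) shows that in both cases the dimension of the target exceeds that of the source by $[P,Q]$. Passing to cokernels and using $I\subset J$, we get
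\begin{gather}
\dim R/(\fa+I)=[P,Q]+\dim\ker\varphi,\label{eq:ker}\\
i(g,h)\ \ge\ \dim R/(\fa+I)\ \ge\ \dim R/(\fa+J)\ \ge\ [P,Q].\label{eq:chain}
\end{gather}
This proves the inequality. The criterion for equality follows from three implications.

\smallskip
{\em Step 1. If $\varphi$ is injective, then equality holds.}
By \eqref{eq:ker} and \eqref{eq:chain} we have $\fa+J=\fa+I\subset\fa+\mm J$. Nakayama's lemma gives $J\subset\fa$. Hence $\fa+I=\fa$ and $i(g,h)=[P,Q]$.

\smallskip
{\em Step 2. Equality implies $(*)$.}
By \eqref{eq:ker} and \eqref{eq:chain}, equality forces $I\subset\fa$ and $\ker\varphi=0$. Given $w$, choose a monomial $M$ with exponent on $(P+Q)^w$. Then $M=ag+bh$ for some $a,b\in R$, and $\ker\varphi=0$ gives $a\in I_Q$ and $b\in I_P$. Comparing the terms of $w$-degree $d_P(w)+d_Q(w)$ we find
$$M=a_{Q^w}\,g_w+b_{P^w}\,h_w.$$
Since $M$ has no zero in the torus, $(*)$ follows.

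\smallskip
{\em Step 3. If $(*)$ holds, then $\varphi$ is injective.}
Suppose that $ag+bh\in I$ but $(a,b)\notin I_Q\oplus I_P$. We write $s\in[0,1]$ for the weight $(s,1-s)$ and consider the continuous function
$$\theta(s)=\min\{\ord_sa-d_Q(s),\ \ord_sb-d_P(s)\}.$$
It takes a negative value, while $\theta(0),\theta(1)\ge0$ because $d_P$ and $d_Q$ vanish at $0$ and $1$. Let $t$ be the least point at which $\theta$ attains its minimum. Then $0<t<1$ and $\theta(t)<0$.

Let $\bar a$ and $\bar b$ be the parts of $a$ and $b$ of $t$-degree $d_Q(t)+\theta(t)$ and $d_P(t)+\theta(t)$, respectively. They are polynomials, not both zero. As $ag+bh$ has no term of $t$-degree less than $d_P(t)+d_Q(t)$, we have $\bar ag_t+\bar bh_t=0$. By $(*)$ and the Nullstellensatz, $g_t$ and $h_t$ generate the unit ideal of $K[x^{\pm1},y^{\pm1}]$. Therefore
$$\bar a=uh_t,\qquad \bar b=-ug_t$$
for some Laurent polynomial $u\ne0$.

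For $s$ near $t$ we have $P^s\subset P^t$ and $Q^s\subset Q^t$, so the terms of $g_s$ and $h_s$ occur in $g_t$ and $h_t$. By $(*)$, $g_s$ and $h_s$ are not both zero. Hence $\min\{\ord_sh_t-d_Q(s),\,\ord_sg_t-d_P(s)\}=0$, and so
$$\theta(s)\le\min\{\ord_s\bar a-d_Q(s),\ \ord_s\bar b-d_P(s)\}=\ord_su,$$
with equality at $s=t$. Choose $\gamma\in\supp(u)$ of least $t$-degree. The affine function $\psi(s)=(s,1-s)\cdot\gamma$ then satisfies
$$\psi(s)\ge\theta(s)\ge\theta(t)=\psi(t)\qquad\text{for $s$ near $t$.}$$
An affine function with an interior local minimum is constant. So $\theta$ is constant near $t$, contrary to the choice of $t$.
\end{proof}

\begin{proposition}\label{pro:jac}
Let $P$ be a $C$-polytope with $c,e>1$ whose inner vertices lie in $\ZZ^2$, and let $f\in I_P$. Then $\mu(f)\ge\mu_N(P)$, with equality if and only if $f$ is INND with respect to $P$.
\end{proposition}

\begin{proof}
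By hypothesis the first edge $E$ contains a point $(1,j)$ with $j>0$, and symmetrically for the last edge. Consider the $C$-polytopes
$$P_x=(P-(1,0))\cap\RR^2_{\ge0},\qquad P_y=(P-(0,1))\cap\RR^2_{\ge0}.$$
Then $f_x\in I_{P_x}$ and $f_y\in I_{P_y}$. By Proposition \ref{pro:pair} it suffices to identify $[P_x,P_y]$ with $\mu_N(P)$, and $(*)$ with (N1) and (N2).

Up to translation, $P_x$ is $P$ with a piece of width $1$ cut from the first edge, and $P_y$ is $P$ with a piece of height $1$ cut from the last edge. Hence $P_x+P_y$ is $2P$ with both pieces cut off:
$$P_x+P_y=(2P-(1,1))\cap\RR^2_{\ge0}.$$
Let $S_1$ and $S_2$ be the areas below $P$ in the strips of width $1$ along the $y$-axis and the $x$-axis. The areas below $2P$ in these strips are $S_1+e$ and $S_2+c$, and these two regions overlap in the unit square. With $V=V(P)$ we obtain
$$[P_x,P_y]=\bigl(4V-(S_1+e)-(S_2+c)+1\bigr)-(V-S_1)-(V-S_2)=\mu_N(P).$$

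Now let $w\in\RR^2_{>0}$ and $\Delta=P^w$. If $\Delta$ is inner, it contains a point of abscissa $\ge1$ and a point of ordinate $\ge1$. So $d_{P_x}(w)=d_P(w)-w_1$ and $d_{P_y}(w)=d_P(w)-w_2$, and the polynomials in $(*)$ are the partial derivatives of $f_\Delta$. For these weights, $(*)$ is (N1).

If $\Delta=\{(0,e)\}$, then $P_x^w=\{(0,j)\}$ and $P_y^w=\{(0,e-1)\}$, and the polynomials in $(*)$ are those of \eqref{eq:axis}. For these weights, $(*)$ is the first half of (N2). In the same way, $\Delta=\{(c,0)\}$ gives the second half.
\end{proof}

\begin{example}
Let $f=x^2+xy^2+y^3$ in characteristic $3$ and $P=\Gamma(f)$. Then (N1) holds. But $f_x=2x+y^2$ has no term at the vertex $(0,\frac32)$ of $P_x$, and $f_y=2xy$ has none at the vertex $(0,2)$ of $P_y$. So $(*)$ fails, and indeed $\mu(f)=3>2=\mu_N(P)$.
\end{example}

It remains to compare $\mu_N(P)$ with $\mu_N(f)$. We say that $P$ is {\em fitted} to $f\in I_P$ if $\supp(f)$ contains all inner vertices of $P$, a point $\alpha$ of abscissa $\le1$ on the first edge, and a point $\beta$ of ordinate $\le1$ on the last edge.

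\begin{lemma}\label{lem:fit}
Let $0\ne f\in\mm^2$ and let $m$ be large.
\begin{itemize}
\item[(a)] If $\mu(f)<\infty$, then $P_m$ is fitted to $f$.
\item[(b)] If $f$ is INND with respect to $P$, then $P$ is fitted to $f$.
\item[(c)] If $P$ is fitted to $f$, then Proposition \ref{pro:jac} applies to $P$, and $\mu_N(P)=\mu_N(f)$.
\end{itemize}
\end{lemma}

\begin{proof}
If $x^2$ divides a series, then $x$ divides both of its partial derivatives. So in (a) $x^2$ does not divide $f$, and in (b), by (N2), it does not divide the principal part on the first edge. This provides $\alpha$, and $\beta$ is found symmetrically. The inner vertices lie in $\supp(f)$ by the definition of large $m$ in (a), and by (N1) in (b).

(c) Since $f\in\mm^2$, the points $\alpha$ and $\beta$ have coordinate sum at least $2$. Hence $c,e>1$, and $\beta$ does not lie to the left of $\alpha$. The arc of $P$ from $\alpha$ to $\beta$ has its vertices in $\supp(f)\subset P_+$, so it is contained in $\Gamma(f)\subset P_m$. Both $P$ and $P_m$ have integral inner vertices. Therefore each consists of this arc and of two segments, possibly of length zero, which join $\alpha$ to the $y$-axis and $\beta$ to the $x$-axis.

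These segments do not influence $\mu_N$. Indeed, if $\alpha$ has abscissa $1$, the triangle with vertices $0$, $(0,e)$, $\alpha$ contributes $e$ to $2V$, which cancels the term $-e$. The same holds at $\beta$. Thus $\mu_N(P)=\mu_N(P_m)$ for every large $m$.
\end{proof}

\begin{theorem}[Greuel--Nguyen]\label{thm:mu}
For $f\in\mm$ the following conditions are equivalent.
\begin{itemize}
\item[(i)] $\mu(f)=\mu_N(f)<\infty$.
\item[(ii)] $\mu(f)<\infty$, and $f_m$ is NND1 for some (equivalently, every) large $m$.
\item[(iii)] $f$ is INND.
\end{itemize}
If they hold, then $f$ is INND with respect to $P_m$ for every large $m$.
\end{theorem}

\begin{proof}
For $f=0$ all three conditions fail. Let $f\neq0$ and fix any large $m$.

Suppose that $f$ has a linear term, say $\lambda_{10}\ne0$. Then $P_m$ is a single edge ending at $(1,0)$, and $\mu(f)=\mu_N(P_m)=0$. The principal parts of $f$ and $f_m$ on this edge have $x$-derivative $\lambda_{10}$, so all the assertions hold. From now on let $f\in\mm^2$.

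If $\mu(f)<\infty$, then $f_m$ is NND1 if and only if $f$ is INND with respect to $P_m$. Indeed, the only inner faces on which their principal parts differ are the additional edges. On an additional edge ending at $(0,m)$ these parts are $\lambda_{1j}xy^j+y^m$ and $\lambda_{1j}xy^j$, where $\lambda_{1j}\ne0$ and $j\ge1$, by Lemma \ref{lem:fit}(a). Both have $x$-derivative $\lambda_{1j}y^j$, so both satisfy (N1) and (N2). The other axis is symmetric.

Assume (i). By Lemma \ref{lem:fit}(a),(c) and Proposition \ref{pro:jac}, $f$ is INND with respect to $P_m$. By the previous paragraph this gives (ii), and (ii) in turn gives (iii). Finally, if $f$ is INND with respect to some $P$, then Lemma \ref{lem:fit}(b),(c) and Proposition \ref{pro:jac} give $\mu(f)=\mu_N(P)=\mu_N(f)<\infty$.
\end{proof}

In particular we have proved the planar case of Theorem \ref{thm:W}. That of Theorem \ref{thm:K} is contained in the following corollary.

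\begin{corollary}
For $0\ne f\in\mm$ we have $\mu(f)\ge\mu_N(f)$. If $f$ is convenient, equality holds if and only if $f$ is NND1.
\end{corollary}

\begin{proof}
For the inequality we may assume $f\in\mm^2$ and $\mu(f)<\infty$, and apply Lemma \ref{lem:fit} and Proposition \ref{pro:jac} to $P_m$. For convenient $f$ and large $m$ we have $P_m=\Gamma(f)$, so the second claim follows from Theorem \ref{thm:mu}.
\end{proof}

\section{$\delta$-Invariant}

In this section $f\in R$ is reduced. For the sake of the induction we also allow $f$ to be a unit, and then put $\delta(f)=\delta_N(f)=0$.

As in \cite{GN12}, $\delta(f)$ is the sum of the numbers $\binom{m_Q}{2}$, where $Q$ runs over the origin and the points infinitely near to it, and $m_Q$ is the multiplicity of the strict transform of $f$ at $Q$. It is classical that this sum is finite and equals the codimension of $R/\langle f\rangle$ in its normalization. It vanishes exactly when the multiplicity $\mt(f)$ is at most $1$.

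Let $k=\mt(f)$, let $f=F_k+F_{k+1}+\cdots$ be the decomposition into homogeneous parts, and put
$$f'=\frac{f(xy,y)}{y^{k}}=F_k(x,1)+yF_{k+1}(x,1)+\cdots,\qquad f''=\frac{f(x,xy)}{x^{k}}.$$
After one blowing up, the germs of the strict transform along the exceptional line are $f'$, $f''$ and $f'(x+\xi,y)$ with $\xi\in K^*$. They are again reduced or units, and the definition of $\delta$ gives
\begin{equation}\label{eq:delta}
\delta(f)=\binom k2+\delta(f')+\delta(f'')+\sum_{\xi\in K^*}\delta\bigl(f'(x+\xi,y)\bigr).
\end{equation}

\begin{definition}[\cite{GN12}]
Let $w$ be a pair of coprime positive integers, let $d=\ord_wf$, and let $f=f^w_d+f^w_{d+1}+\cdots$ be the decomposition by $w$-degree. We call $f$ {\em WHND at $w$} if no repeated irreducible factor of $f^w_d$, other than $x$ and $y$, divides $f^w_{d+1}$. We call $f$ {\em weighted homogeneous Newton non-degenerate} (WHNND) if it is WHND at every such $w$.
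\end{definition}

The condition at $w$ is void unless $f^w_d$ is the principal part on an edge of $\Gamma(f)$. Ignoring the factors $x$ and $y$ amounts to testing divisibility in $K[x^{\pm1},y^{\pm1}]$.

\begin{theorem}[Greuel--Nguyen]\label{thm:delta}
For reduced $f$ we have $\delta(f)\ge\delta_N(f)$, with equality if and only if $f$ is WHNND.
\end{theorem}

The proof compares \eqref{eq:delta} with the following lemma.

\begin{lemma}\label{lem:blow}
Let $k=\mt(f)\ge1$. Then
\begin{itemize}
\item[(a)] $\delta_N(f)=\binom k2+\delta_N(f')+\delta_N(f'')$;
\item[(b)] $f$ is WHNND if and only if $f'$ and $f''$ are WHNND and $f$ is WHND at $(1,1)$.
\end{itemize}
\end{lemma}

\begin{proof}
Passing from $f$ to $f'$ replaces an exponent $\alpha=(i,j)$ by $\alpha'=(i,i+j-k)$. For a weight $w$ with $w_1>w_2>0$ put $w'=(w_1-w_2,w_2)$. Then $w'$ runs through $\RR^2_{>0}$, coprime integer pairs correspond to each other, and
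\begin{equation}\label{eq:shift}
w'\cdot\alpha'=w\cdot\alpha-kw_2,\qquad \ord_{w'}f'=\ord_wf-kw_2.
\end{equation}
The same holds for $f''$ and the weights with $w_1<w_2$, after exchanging the variables.

(a) For $\alpha\in\ZZ^2$ consider
$$W(\alpha)=\{w\in\RR^2_{>0}\mid w\cdot\alpha\le\ord_wf\}.$$
This is a convex cone, since $\ord_wf$ is a minimum of linear functions of $w$. Let $N(f)$ be the set of all $\alpha\in\ZZ^2_{>0}$ with $W(\alpha)\neq\emptyset$. We claim that
\begin{equation}\label{eq:count}
\delta_N(f)=\#N(f).
\end{equation}
For large $m$, the set $N(f_m)$ consists of the points of $\ZZ^2_{>0}$ on or below $P_m$, so it has $\delta_N(P_m)$ elements by Remark \ref{rem:sup}. Moreover $\ord_wf_m\le\ord_wf$, and for fixed $w$ equality holds for almost all $m$. Hence $N(f_m)\subset N(f)$, and each point of $N(f)$ lies in almost all $N(f_m)$. This proves \eqref{eq:count}, which clearly holds for units too.

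The cone $W(i,j)$ contains $(1,1)$ if and only if $i+j\le k$. This accounts for $\binom k2$ points of $N(f)$. For any other $\alpha\in N(f)$, convexity forces $W(\alpha)$ into exactly one of the half planes $w_1>w_2$ and $w_1<w_2$. By \eqref{eq:shift}, the map $\alpha\mapsto\alpha'$ sends the points of the first kind injectively to $N(f')$.

This map is onto. Indeed, let $\alpha=(i,j)\in\ZZ^2$ with $\alpha'\in N(f')$. Then $i>0$ and $i+j>k$, and by \eqref{eq:shift} there is $w\in W(\alpha)$ with $w_1>w_2$. As $f$ has a term of degree $k$,
$$w_1i+w_2j\le\ord_wf\le w_1k<w_1(i+j),$$
so $j>0$ and $\alpha$ is a point of the first kind. Symmetrically, the points of the second kind are in bijection with $N(f'')$.

(b) By \eqref{eq:shift}, the parts of $f'$ of $w'$-degree $\ord_{w'}f'$ and $\ord_{w'}f'+1$ are $y^{-k}f^w_d(xy,y)$ and $y^{-k}f^w_{d+1}(xy,y)$. The substitution $(x,y)\mapsto(xy,y)$ is an automorphism of $K[x^{\pm1},y^{\pm1}]$. Hence $f$ is WHND at $w$ if and only if $f'$ is WHND at $w'$. Likewise $f''$ accounts for the weights with $w_1<w_2$, and only $(1,1)$ is left.
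\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:delta}]
We use induction on $\delta(f)$. Let $\delta(f)=0$, that is, $\mt(f)\le1$. Then $\ord_wf<w_1+w_2$ for all $w\in\RR^2_{>0}$, so $\delta_N(f)=0$ by \eqref{eq:count}. Moreover $\Gamma(f)$ has at most one edge, and the principal part on it has a linear term and therefore no repeated factor. So $f$ is WHNND.

Now let $k=\mt(f)\ge2$ and write $D=\delta-\delta_N$. By \eqref{eq:delta} the induction hypothesis applies to $f'$ and $f''$. Subtracting Lemma \ref{lem:blow}(a) from \eqref{eq:delta} gives
$$D(f)=D(f')+D(f'')+\sum_{\xi\in K^*}\delta\bigl(f'(x+\xi,y)\bigr).$$
All terms on the right are non-negative, and the first two vanish if and only if $f'$ and $f''$ are WHNND. The term indexed by $\xi$ is positive if and only if
$$f'(x+\xi,y)=F_k(x+\xi,1)+yF_{k+1}(x+\xi,1)+\cdots$$
lies in $\mm^2$. This happens if and only if $(x-\xi y)^2$ divides $F_k$ and $x-\xi y$ divides $F_{k+1}$. So the sum over $\xi$ vanishes if and only if $f$ is WHND at $(1,1)$. Lemma \ref{lem:blow}(b) completes the proof.
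\end{proof}

\end{document}
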